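\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\hilb}[2]{\operatorname{Hilb}_{#1}(#2)}
\newcommand{\po}[1]{\operatorname{P}^{R}_{k}(#1)}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cHom}{\mathcal Hom}
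\newcommand{\cEnd}{\mathcal End}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{subsection}

\begin{document}

\title[Poincar\'e series of moment maps]{Transcendental Poincar\'e series of the moment map\\ of some classical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, Herbig, and Iyengar asked whether the residue field has a rational Poincar\'e series over $S/(\mu)$, the coordinate algebra of the zero fibre of a moment map. We show that the series can be transcendental, already for $\mathfrak{sl}_3$ acting on ternary quadratic forms, where $S/(\mu)$ is the Rees algebra of the ideal of the Veronese surface. The reason is that for rectangular, symmetric, and alternating matrices the Koszul dual of $S/(\mu)$ is the enveloping algebra of the positive part of a twisted loop superalgebra. We also compute the series for the standard representations of $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$, for all $n$. These are rational.
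\end{abstract}

\maketitle

\section{Introduction}

A few highly symmetric quadrics are an unlikely place to meet a transcendental function. Take two symmetric $3\times 3$ matrices and require their product to be a scalar matrix. The resulting eight quadrics define the variety of complete conics, and their quotient ring is normal and Cohen--Macaulay. Yet the Betti numbers of its residue field turn out to be governed by an infinite product.

These quadrics are the components of a moment map. Let $k$ be a field of characteristic zero, $\fg:V$ a representation of a reductive Lie algebra, and $\mu\colon V\times V^*\to\fg^*$ its moment map. Set $S:=k[V\times V^*]$ and $R:=S/(\mu)$. The graded and the ordinary Poincar\'e series of $k$ over $R$ are
\[
\po{s,u}:=\sum_{i,j}\rank_k\Tor^R_i(k,k)_j\,s^ju^i
\qquad\text{and}\qquad \po u:=\po{1,u}\,.
\]
They determine the number of variables in each degree of the minimal Tate model of $R$ over $S$, which is the starting point of homological symplectic reduction. With this application in mind, Conca, Herbig, and Iyengar~\cite{CHI} proved that $R$ is not Koszul for the standard representations of $\fsl_n$ and $\fsp_n$. In \cite[Appendix B]{CHI} they raised the following question.

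\medskip

\emph{Is the Poincar\'e series of $k$ over $S/(\mu)$ always rational?}

\medskip

It is rational when $R$ is Koszul, and in particular for all representations large enough that $R$ is a complete intersection. For the standard representations of $\fsl_n$ and $\fsp_n$ the question was left open, apart from $\fsl_2$, where the series is due to Roos. He also proposed a formula for $\fsl_3$. We answer the question in the negative and settle these two families.

\begin{theorem}
\label{th:main}
Let $R=S/(\mu)$ be the algebra defined by the moment map of $\fg:V$.
\begin{enumerate}[\quad\rm(1)]
\item
The series $\po u$ is transcendental over $\BQ(u)$ for
\[
\fsl_3:\Sym^2k^3\,,\qquad \fsl_3\times\fsl_3:k^3\otimes k^3\,,\qquad
\fgl_m\times\fgl_2:k^m\otimes k^2\quad(m\ge3)\,.
\]
\item
The series $\po{s,u}$ is transcendental over $\BQ(s,u)$ for
\begin{alignat*}{2}
&\fgl_m\times\fgl_n:k^m\otimes k^n&\qquad&\text{with $m\ge n\ge2$ and $m\ge3$,}\\
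&\fsl_n\times\fsl_n:k^n\otimes k^n&&\text{with $n\ge3$,}\\
&\fgl_n:\Sym^2k^n\ \text{ and }\ \fsl_n:\Sym^2k^n&&\text{with $n\ge3$,}\\
&\fgl_n:\wedge^2k^n\ \text{ and }\ \fsl_n:\wedge^2k^n&&\text{with $n\ge5$.}
\end{alignat*}
\item
Both series are rational for $\fsl_n:k^n$ and $\fsp_n:k^{2n}$, for every $n$.
\end{enumerate}
\end{theorem}

In (1) and (3) we obtain closed formulas. For $\fsl_3:\Sym^2k^3$, the example above, the formula is
\[
\frac1{\po u}=\frac1{u(1-u)}\prod_{i\ge1}
\frac{(1-u^{4i-2})^9(1-u^{4i})^8}{(1+u^{4i-3})^{12}(1+u^{4i-1})^6}
-\frac{1-5u+7u^2-u^3}{u(1+u)^7}\,.
\]
The first two rings in (1) are the Rees algebras of the ideals of $2\times2$ minors of a generic symmetric and of a generic $3\times3$ matrix. They have rational singularities. The others are coordinate rings of varieties of circular complexes, and are reduced~\cite{St}. Sammartano~\cite[Example 4.13]{Sa} observed that the first ring is not Koszul, because $\Tor^R_6(k,k)_7$ has rank $32$. Our formula recovers this number; see Appendix~\ref{se:numerology}. For the Poincar\'e series of determinantal rings themselves, see~\cite{SVW}.

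The first ring with an irrational Poincar\'e series was constructed by Anick~\cite{An}, and a toric one by Roos and Sturmfels~\cite{RS}. The work closest to ours is that of L\"ofwall and Roos~\cite{LR}, who discovered that periodic Lie superalgebras, of twisted loop type, can arise from quadratic presentations and lead to irrational series. Larsson~\cite{La} proved a presentation theorem of this kind for periodizations of semisimple Lie algebras. A link between varieties of complexes and nilpotent subalgebras of $\fgl(m|n)$ appears in work of Kapranov and Pimenov~\cite{KP}.

Our main structural result, Theorem~\ref{th:loop}, identifies the Koszul dual of $R$, for all the representations in (2), in terms of a twisted loop algebra of $\fsl(m|n)$. This proves (2). To pass from the Koszul dual to the whole Poincar\'e series we use a formula of L\"ofwall~\cite{Lo}. Section~\ref{se:quadratic} gives two criteria for its validity, and these are checked in Sections~\ref{se:two} and~\ref{se:three} to prove (1). Part (3) is proved in Section~\ref{se:standard}.

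Betti numbers do not change under field extension, so from now on $k$ is algebraically closed.

\section{Moment maps}
\label{se:moment}

The components of the moment map of $\fg:V$ are the quadrics $\mu_\xi(v,\alpha)=\alpha(\xi.v)$, for $\xi\in\fg$. We describe them for three families of representations.

\subsection{Spaces of matrices}
\label{ss:families}
The families are the following.
\begin{enumerate}[\quad\rm(I)]
\item $\fg=\fgl_m\times\fgl_n$ acts on $m\times n$ matrices, where $m\ge n\ge2$ and $m\ge3$.
\item $\fg=\fgl_n$ acts on symmetric $n\times n$ matrices, where $n\ge3$.
\item $\fg=\fgl_n$ acts on alternating $n\times n$ matrices, where $n\ge5$.
\end{enumerate}
In (II) and (III) put $m:=n$. Using the pairing $\tr(AB)$, identify $V^*$ with the space of all, respectively symmetric or alternating, $n\times m$ matrices. In each case $(\mu)$ is generated by the entries of $AB$ and $BA$, for $(A,B)\in V\times V^*$.

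When $m=n$ we also consider the \emph{special form} of the representation, in which $\fg$ is replaced by $[\fg,\fg]$. Then $(\mu)$ is generated by the entries of the traceless parts of $AB$ and $BA$.

\subsection{Supermatrices}
\label{ss:super}
Let $\fk:=\fgl(m|n)$. We write its even and odd elements as
\[
(P,Q):=\begin{bmatrix}P&0\\0&Q\end{bmatrix}\qquad\text{and}\qquad
\langle A,B\rangle:=\begin{bmatrix}0&A\\B&0\end{bmatrix}.
\]
The bracket is $[a,b]=ab-(-1)^{|a||b|}ba$. The supertrace is zero on odd elements, and $\str(P,Q)=\tr P-\tr Q$. The form $\kappa(a,b):=\str(ab)$ is nondegenerate and satisfies
\[
\kappa(a,b)=(-1)^{|a||b|}\kappa(b,a)\qquad\text{and}\qquad\kappa([a,b],c)=\kappa(a,[b,c])\,.
\]

In case (I) let $\fk_i$ be the even or the odd part of $\fk$, according to the parity of $i$. In cases (II) and (III) put $\epsilon=1$ and $\epsilon=-1$ respectively, read the indices modulo four, and set
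\begin{alignat*}{2}
\fk_0&:=\{(P,-P^{\mathsf T})\}\,,&\qquad
\fk_1&:=\{\langle A,B\rangle\mid A^{\mathsf T}=\epsilon A,\ B^{\mathsf T}=\epsilon B\}\,,\\
\fk_2&:=\{(P,P^{\mathsf T})\}\,,&
\fk_3&:=\{\langle A,B\rangle\mid A^{\mathsf T}=-\epsilon A,\ B^{\mathsf T}=-\epsilon B\}\,.
\end{alignat*}
In all cases $[\fk_i,\fk_j]\subseteq\fk_{i+j}$, and $\kappa$ pairs $\fk_i$ perfectly with $\fk_{2-i}$. Moreover $\fk_1=V\times V^*$, and for $x=\langle A,B\rangle$ one has $x^2=(AB,BA)$. Thus \emph{the moment map is the squaring map on $\fk_1$}. Define a graded Lie superalgebra
\[
\cL:=\bigoplus_{i\ge1}\cL_i\,,\qquad\text{where }\cL_i:=\{a\in\fk_i\mid\str a=0\}\,.
\]
This is the positive part of a twisted loop algebra of $\fsl(m|n)$. Note that an element of $\fk_{2-i}$ orthogonal to $\cL_i$ is a scalar matrix.

\section{Quadratic algebras}
\label{se:quadratic}

In this section $S=k[z_1,\dots,z_N]$ is standard graded, $I$ is an ideal generated by quadrics, and $R=S/I$, with maximal ideal $\fm$. We refer to \cite{Lo,PP} for the basic facts on Koszul duals.

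\subsection{The Koszul dual}
\label{ss:dual}
View $R_2^*$ as a space of symmetric tensors in $R_1^*\otimes R_1^*$. The Koszul dual of $R$ is the quotient $U:=T(R_1^*)/(R_2^*)$ of the tensor algebra. One has
\[
\rank_kU_i=\rank_k\Tor^R_i(k,k)_i\,.
\]
It is the enveloping algebra of a graded Lie superalgebra $L$, with generators $L_1=R_1^*$ and relations of degree two. Here $L_2=I_2^*$, and $\frac12[x,x]$ is evaluation at the point $x\in L_1$. By the Poincar\'e--Birkhoff--Witt theorem $U$ is free, on either side, over the enveloping algebra of any graded subalgebra of $L$, and
\begin{equation}
\label{eq:pbw}
\hilb Ut=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\rank L_{2i-1}}}{(1-t^{2i})^{\rank L_{2i}}}\,.
\end{equation}

\begin{lemma}
\label{le:transcendental}
If the ranks of the $L_i$ are bounded and all nonzero, then $\hilb Ut$ and $\po{s,u}$ are transcendental.
\end{lemma}

\begin{proof}
The product \eqref{eq:pbw} converges for $|t|<1$. As $t$ increases to $1$ it grows faster than any power of $(1-t)^{-1}$, which an algebraic function cannot do.

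The series $\po{tv,v^{-1}}$ lies in $\BZ[[t,v]]$ and becomes $\hilb Ut$ at $v=0$. If it satisfied a polynomial equation over $\BQ[t,v]$, one could divide the equation by the largest possible power of $v$ and set $v=0$. This would give a nontrivial equation for $\hilb Ut$.
\end{proof}

\subsection{Generalized Koszul complexes}
Let $\zeta_1,\dots,\zeta_N$ be the basis of $L_1$ dual to the variables. For a $\BZ$-graded $R$-module $M$ and a graded left $U$-module $X$, the operator $\partial:=\sum z_i\otimes\zeta_i$ on $M\otimes_kX$ has square zero. Write $\HH^p(M,X)$ for the homology of
\[
M_{p-1}\otimes X\lra M_p\otimes X\lra M_{p+1}\otimes X\,.
\]
The algebra $U$ has an anti-automorphism fixing $L_1$, so left and right modules can be interchanged. In particular the graded dual $U^*$ is a left module, and $R\otimes U^*$ is the Priddy complex of $R$.

\begin{lemma}
\label{le:filter}
Let $K\subseteq L_{\ge2}$ be a graded ideal of $L$, and $\overline U$ the enveloping algebra of $L/K$. If $\HH^p(M,\overline U)=0$, then $\HH^p(M,U)=0$. If $\HH^p(M,\overline U{}^*)=0$, then $\HH^p(M,U^*)=0$.
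\end{lemma}

\begin{proof}
Let $U'$ be the enveloping algebra of $K$. Since $U$ is free over $U'$, the left ideals $U\cdot U'_{\ge j}$ filter $U$, with subquotients that are sums of shifted copies of $\overline U$. The filtration is finite in each degree, and this gives the first assertion. For the second one, dualize the filtration by the right ideals $U'_{\ge j}\cdot U$.
\end{proof}

The next formula is due to L\"ofwall~\cite{Lo} when $\fm^3=0$; see \cite{Ro} for more general conditions under which it holds. We include a proof of the version used here.

\begin{proposition}
\label{pr:lofwall}
If $\HH^p(R,U^*)=0$ for all $p\ge3$, then
\begin{equation}
\label{eq:lofwall}
\frac1{\po{s,u}}=\frac{1+u^{-1}}{\hilb U{su}}-\frac{\hilb R{-su}}u\,.
\end{equation}
\end{proposition}

\begin{proof}
View $C:=R\otimes U^*$ as a complex of free $R$-modules, with $C_i=R(-i)\otimes U_i^*$. By the definition of $U$, the sequence $U\otimes R_2^*\to U\otimes R_1^*\to U\to k\to0$ is exact. Thus $\HH^0(R,U^*)=k$ and $\HH^1(R,U^*)=0$. Let $h_i$ be the rank of the homology at $R_2\otimes U_i^*$. Taking Euler characteristics gives
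\begin{equation}
\label{eq:euler}
\hilb R{-t}\hilb Ut=1+\sum_ih_it^{i+2}\,.
\end{equation}

Let $C'$ be the sum of $R_{\ge3}\otimes U^*$ and a graded complement to the cycles in $R_2\otimes U^*$. It is a subcomplex of $R$-modules, and it is acyclic by hypothesis. Let $H$ be a graded complement to the boundaries among the cycles in $R_2\otimes U^*$. Inside $C/C'$ this is a subcomplex with zero differential that is killed by $\fm$, and the quotient has homology $k$. One gets a long exact sequence
\[
\cdots\lra\bigl(H\otimes\Tor^R(k,k)\bigr)_i\lra U_i^*\lra\Tor_i^R(k,k)
\lra\bigl(H\otimes\Tor^R(k,k)\bigr)_{i-1}\lra\cdots
\]
The first map is zero, since its source lies in internal degrees at least $i+2$ and its target in degree $i$. Hence
\[
\po{s,u}=\hilb U{su}+u\Bigl(\sum_ih_is^{i+2}u^i\Bigr)\po{s,u}\,.
\]
Now substitute \eqref{eq:euler}, with $t=su$.
\end{proof}

\begin{proposition}
\label{pr:criteria}
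The hypothesis of Proposition~\ref{pr:lofwall} holds in each of these cases:
\begin{enumerate}[\quad\rm(1)]
\item The Castelnuovo--Mumford regularity $\reg_SR$ is at most two.
\item $R$ is Cohen--Macaulay of dimension $d$, and its graded canonical module $\omega$ satisfies $\HH^j(\omega,U)=0$ for $j\le d-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $K=L_{\ge2}$ the algebra $\overline U$ is an exterior algebra and $M\otimes\overline U{}^*$ is the usual Koszul complex of $M$. Thus $\HH^p(M,\overline U{}^*)=\bigoplus_i\Tor^S_i(M,k)_{i+p}$, and Lemma~\ref{le:filter} settles case (1).

The same lemma shows that $\HH^*(M,U^*)=0$ whenever some linear form acts invertibly on $M$. In case (2), the \v Cech complex on a linear system of parameters gives an exact sequence
\[
0\lra R\lra M^1\lra\cdots\lra M^d\lra\HH^d_\fm(R)\lra0
\]
where each $M^i$ is a direct sum of such modules. The module $\HH^d_\fm(R)$ is the graded dual of $\omega$, so
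\[
\HH^p(R,U^*)\cong\HH^{p-d}(\HH^d_\fm(R),U^*)\cong\HH^{d-p}(\omega,U)^*\,.\qedhere
\]
\end{proof}

\section{The Koszul dual of the moment map}
\label{se:loop}

Let $\fg:V$ be one of the representations (I)--(III), let $R=S/(\mu)$, and let $L$ and $U$ be as in \ref{ss:dual}. The quadrics in $(\mu)$ are spanned by the entries of $x^2$. Hence the identity of $L_1=\fk_1=\cL_1$ extends to a map of graded Lie superalgebras
\[
\pi\colon L\lra\cL
\]
that is injective in degree two. The proof that it is bijective uses two lemmas of linear algebra, which are deferred to Appendix~\ref{se:linear}.

\begin{theorem}
\label{th:loop}
The map $\pi$ is an isomorphism. Thus in case {\rm(I)} one has
\[
\hilb Ut=\prod_{i\ge1}\frac{(1+t^{2i-1})^{2mn}}{(1-t^{2i})^{m^2+n^2-1}}\,,
\]
and in cases {\rm(II)} and {\rm(III)} one has
\[
\hilb Ut=\prod_{i\ge1}\frac{(1+t^{4i-3})^{n(n+\epsilon)}(1+t^{4i-1})^{n(n-\epsilon)}}
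{(1-t^{4i-2})^{n^2}(1-t^{4i})^{n^2-1}}\,.
\]
For the special forms, $L$ is the quotient of $\cL$ by the line spanned by the identity matrix in $\cL_2$, and these series are multiplied by $1-t^2$. In all cases $\hilb Ut$ and $\po{s,u}$ are transcendental.
\end{theorem}

\begin{proof}
For surjectivity we need $[\cL_1,\cL_i]=\cL_{i+1}$ for $i\ge1$. It suffices to show that an element $c\in\fk_{1-i}$ orthogonal to $[\cL_1,\cL_i]$ is scalar. By invariance of $\kappa$, the matrix $[c,x]$ is scalar for each $x\in\fk_1$. If $c=(P,Q)$ is even, this gives $PA=AQ$ for all $A\in V$, and Lemma~\ref{le:scalar} applies. If $c=\langle W',W\rangle$ is odd, then $AW$ is scalar for all $A\in V$. It is therefore zero when $\rank A<m$. Such matrices span $V$, so $W=0$. Likewise $W'=0$.

Suppose now that $\pi$ is bijective in degrees at most $d$, where $d\ge2$, and identify $L_i$ with $\cL_i$ in this range. We show that each linear form $f$ on $L_{d+1}$ factors through $\pi$. Choose a linear map $\phi\colon\fk_1\to\fk_{2-d}$ with
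\[
f([x,b])=\kappa(\phi(x),b)\qquad\text{for $x\in L_1$ and $b\in L_d$.}
\]
If $x^2=0$ in $\fk$, then $[x,x]=0$ in $L$, so $[x,[x,b']]=0$ for all $b'\in L_{d-1}$. Thus $[\phi(x),x]$ is orthogonal to $\cL_{d-1}$, and hence is scalar. Lemma~\ref{le:key} provides $c\in\fk$ and $\gamma\in k$ such that $\phi(x)-[c,x]-\gamma x$ is scalar for all $x$. Subtracting $\kappa(c,\pi(-))$ from $f$, we may assume that $f([x,b])=\gamma\kappa(x,b)$.

\begin{Claim}
$f([a,b])=i\gamma\kappa(a,b)$ for $1\le i\le d$, $a\in L_i$, and $b\in L_{d+1-i}$.
\end{Claim}

This holds for $i=1$. For $i\ge2$ it suffices to treat $a=[x,a']$ with $x\in L_1$. The Jacobi identity, induction, and the invariance of $\kappa$ give
\begin{align*}
f([a,b])&=f([x,[a',b]])-(-1)^{i-1}f([a',[x,b]])\\
&=\gamma\kappa([x,a'],b)-(-1)^{i-1}(i-1)\gamma\kappa([a',x],b)=i\gamma\kappa(a,b)\,.
\end{align*}

For $a\in L_d$ and $x\in L_1$ the claim yields $f([a,x])=d\gamma\kappa(a,x)$. On the other hand,
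\[
f([a,x])=-(-1)^df([x,a])=-\gamma\kappa(a,x)\,.
\]
As $d+1\ne0$ in $k$, it follows that $f$ vanishes on $[L_d,L_1]=L_{d+1}$. This completes the induction, so $\pi$ is bijective.

The quadrics of the special form are those that, viewed as linear forms on $\cL_2$, vanish on the identity matrix. Passing to the special form thus imposes one more relation on $L$, which kills this central element. The remaining assertions follow from \eqref{eq:pbw} and Lemma~\ref{le:transcendental}.
\end{proof}

\section{The case of matrices with two columns}
\label{se:two}

Let $R$ be the algebra of $\fgl_m\times\fgl_2:k^m\otimes k^2$, with $m\ge3$. It is bigraded, with the entries of $A$ in degree $(1,0)$ and those of $B$ in degree $(0,1)$. Let $J_A$ and $J_B$ be the ideals of $R$ generated by the $2\times2$ minors of $A$ and of $B$.

Since $AB=0$, Cramer's rule shows that the entries of $B$ annihilate $J_A$. Hence $J_A$ is just the ideal of maximal minors in the polynomial ring $k[A]=R_{(*,0)}$. By the Eagon--Northcott complex it has regularity two, and
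\[
\hilb{J_A}t=\frac1{(1-t)^{2m}}-\frac{1+(m-1)t}{(1-t)^{m+1}}\,.
\]
The same holds for $J_B$, and there is an exact sequence
\[
0\lra J_A\oplus J_B\lra R\lra R'\lra0\,.
\]

To identify $R'$, form the $2m\times2$ matrix with rows $(A_{i1},A_{i2})$ and $(-B_{2j},B_{1j})$. Its $2\times2$ minors are those of $A$, those of $B$, and the entries of $AB$. The quotient of $S$ by these is the Segre product of $k[\lambda_1,\lambda_2]$ and $k[a_1,\dots,a_m,b_1,\dots,b_m]$. There the entries of $BA$ become $\pm\lambda_i\lambda_jq$, with $q=\sum a_lb_l$. Thus $R'$ is the Segre product of $k[\lambda_1,\lambda_2]$ and $k[a,b]/(q)$.

These two rings are Cohen--Macaulay of dimension at least two, with negative $a$-invariants, so $R'$ is Cohen--Macaulay~\cite[Theorem 4.2.3]{GW}. Its Hilbert series is
\[
\frac{d}{dt}\left(\frac{t(1+t)}{(1-t)^{2m-1}}\right)=\frac{1+2mt+(2m-3)t^2}{(1-t)^{2m}}\,,
\]
so $\reg_SR'=2$. It follows that $\reg_SR\le2$. Proposition~\ref{pr:criteria} and Theorem~\ref{th:loop} now give the result below.

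\begin{theorem}
\label{th:two}
For $\fgl_m\times\fgl_2:k^m\otimes k^2$ with $m\ge3$, and with $t=su$, one has
\begin{align*}
\frac u{\po{s,u}}={}&(1+u)\prod_{i\ge1}\frac{(1-t^{2i})^{m^2+3}}{(1+t^{2i-1})^{4m}}\\
&-\frac{3-2mt+(2m-3)t^2}{(1+t)^{2m}}+\frac{2-2(m-1)t}{(1+t)^{m+1}}\,.
\end{align*}
In particular, $\po u$ is transcendental. \qed
\end{theorem}

\section{The case of matrices of size three}
\label{se:three}

In this section $\fg:V$ is $\fsl_3:\Sym^2k^3$ or $\fsl_3\times\fsl_3:k^3\otimes k^3$. Put $c=2$ in the first case and $c=3$ in the second, so that $\rank_kV=3c$. Here the regularity of $R$ exceeds two, and we work with its canonical module instead.

\subsection{The Rees algebra}
Let $J\subset k[V]$ be the ideal generated by the entries of the adjugate matrix $\adj A$. Its syzygies are generated by $8$, respectively $16$, linear ones; see \cite[Chapter 6]{We}. The components of $\mu$ vanish at $B=\adj A$, and they provide this many independent linear syzygies. So $R$ is the symmetric algebra of $J$. By Kotzev~\cite{Ko} and Huneke~\cite{Hu}, the submaximal minors of a generic symmetric or generic square matrix generate an ideal of linear type. Thus $R$ is the Rees algebra of $J$, with $R_{(a,b)}=(J^b)_{a+2b}$. It is a domain of dimension $3c+1$.

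Let $Y$ be the blow-up of $\BP(V)$ along the locus $Z$ of matrices of rank one, which is smooth of codimension $c+1$. Let $H$ be the hyperplane class, $E$ the exceptional divisor, and $H':=2H-E$. The canonical class of $Y$ is $-c(H+H')$. Consider the bigraded domain
\[
\Gamma:=\bigoplus_{a,b\in\BZ}\Gamma_{a,b}\,,\qquad\text{where }\Gamma_{a,b}:=\HH^0(Y,\cO(aH+bH'))\,.
\]
The space $\Gamma_{a,b}$ consists of the forms of degree $a+2b$ that vanish to order at least $b$ along $Z$. In particular $R\subseteq\Gamma$. Let $y\in\Gamma_{2,-1}$ be the constant form $1$, and let $y'\in\Gamma_{-1,2}$ be $\det A$.

\begin{lemma}
\label{le:rees}
The ring $R$ is normal with rational singularities, and hence Cohen--Macaulay. Its canonical module satisfies $\omega(2c)\cong\bigoplus_{a,b>-c}\Gamma_{a,b}$, graded by $a+b$. Moreover
\[
\omega_j=0\ \text{ for }j<2c\,,\qquad\omega_{2c}=k\,,\qquad\omega_{2c+1}=ky\oplus R_1\oplus ky'\,.
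\]
The Hilbert series of $R$ is
\[
\frac{1+5t+7t^2+t^3}{(1-t)^7}\quad\text{if }c=2\,,\qquad
\frac{1+8t+20t^2+10t^3+t^4}{(1-t)^{10}}\quad\text{if }c=3\,.
\]
\end{lemma}

\begin{proof}
Each graded component of $k[V]$ is a multiplicity-free $\fg$-module. The highest weight vectors are the monomials in the leading principal minors $\delta_1,\delta_2,\delta_3$ of $A$, and these three minors vanish along $Z$ to order $0$, $1$, and $2$. Put $p:=\delta_1\in\Gamma_{1,0}$ and $p':=\delta_2\in\Gamma_{0,1}$. Then the highest weight vectors in $\Gamma$ are the monomials
\[
p^i\,p'^{\,j}\,y^e\,y'^{\,l}\,,\qquad\text{of bidegree }(a,b)=(i+2e-l,\ j+2l-e)\,.
\]
As $a+b=i+j+e+l$, the components of $\Gamma$ of negative total degree vanish, and those of total degree zero and one are $k$ and $ky\oplus R_1\oplus ky'$.

Each such monomial with $a,b\ge0$ is a product of the elements
\[
p\,,\quad p'\,,\quad yy'\,,\quad yp'\,,\quad y^2y'\,,\quad y'p\,,\quad yy'^{\,2}\,.
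\]
Indeed, by symmetry one may assume $e\ge l$. If $e\le2l$, then $y^ey'^{\,l}=(y^2y')^{e-l}(yy')^{2l-e}$. Otherwise $j\ge e-2l>0$, and one factors out $(y^2y')^l(yp')^{e-2l}$. The seven elements lie in $R$. This is clear for the first five, and the last two are a $2\times2$ minor and the determinant of $\adj A$.

Therefore $R=\bigoplus_{a,b\ge0}\Gamma_{a,b}$. This is the ring of functions on the total space $T$ of $\cO(-H)\oplus\cO(-H')$, so it is normal. The map $T\to\operatorname{Spec}R$ is proper and birational. Each $R_{(a,b)}$ is multiplicity-free, so $\operatorname{Spec}R$ is a spherical variety for the product of the group of $\fg$ with a two-dimensional torus. Normal affine spherical varieties have rational singularities~\cite{Po}. It follows that
\[
\omega=\HH^0(T,\omega_T)=\bigoplus_{a,b\ge1}\HH^0(Y,\omega_Y(aH+bH'))\,,
\]
which gives the assertions about $\omega$.

Finally, write $\hilb Rt=\sum\chi_it^i/(1-t)^{3c+1}$. Counting variables and quadrics gives $\chi_1=3c-1$ and $\chi_2=\binom{3c}2-\rank_k\fg$. By duality, the numerator has degree $c+1$, with $\chi_{c+1}=1$ and $\chi_c=\rank_k\omega_{2c+1}-(3c+1)=3c+1$.
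\end{proof}

\begin{lemma}
\label{le:clifford}
One has $\HH^j(\omega,U)=0$ for $j\le3c-2$.
\end{lemma}

\begin{proof}
Only $j=2c$, and also $j=7$ when $c=3$, need attention. By Lemma~\ref{le:filter} we may replace $U$ by the enveloping algebra $\overline U$ of $L/L_{\ge3}$. This is a finite free module over the central polynomial ring $Q:=\Sym(L_2)$, whose closed points are the elements $\xi\in\fg$. Its fibre at $\xi$ is the Clifford algebra of the quadratic form $\mu_\xi$. Consider the complex of finite free $Q$-modules
\begin{equation}
\label{eq:three}
\omega_{2c}\otimes\overline U\lra\omega_{2c+1}\otimes\overline U\lra\omega_{2c+2}\otimes\overline U\,.
\end{equation}
On a fibre, the kernel of the first map consists of the elements killed by $L_1$. It is zero for $\xi\ne0$, for then some element of $L_1$ is invertible. So the first map is injective, which settles the case $j=2c$.

Now let $c=3$. The cokernel of the first map has projective dimension at most one and is locally free away from the origin. As $\dim Q\ge2$, it is torsion-free. The homology of \eqref{eq:three} is a submodule of this cokernel, so it vanishes if it has rank zero. By semicontinuity it is enough to find one fibre on which \eqref{eq:three} is exact.

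Take $\mu_\xi=\tr(DAB)$ with $D=\operatorname{diag}(1,1,-2)$. This form is nondegenerate, and $V$ and $V^*$ are complementary isotropic subspaces of dimension nine. The Clifford algebra is then a sum of copies of the spin module $\Sigma:=\bigwedge V^*$, on which $V^*$ acts by multiplication and $V$ by contraction. So we have to prove that $\HH^7(\omega,\Sigma)=0$.

Write $\partial=\partial_A+\partial_B$, separating the two sets of variables. A cycle has the form
\[
y\otimes\sigma+\alpha+\beta+y'\otimes\sigma'\,,\qquad
\text{with }\alpha\in\Hom(V,\Sigma)\text{ and }\beta\in\Hom(V^*,\Sigma)\,.
\]
Give $\Gamma_{a,b}\otimes\bigwedge^iV^*$ the weight $a-b+i$. This is preserved by $\partial$, so we may assume that the cycle has a single weight $w$. Then $\sigma,\alpha,\beta,\sigma'$ have exterior degrees $w-3$, $w-1$, $w+1$, $w+3$. Exchanging the roles of $V$ and $V^*$, by means of $\Sigma\cong\bigwedge V$, replaces $w$ by $9-w$. Hence we may assume $w\le4$. We examine the cycle condition one bidegree at a time.

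In bidegree $(-1,3)$ it says that $V^*\wedge\sigma'=0$, because $\Gamma$ is a domain. Since $\sigma'$ has exterior degree less than nine, $\sigma'=0$.

In bidegree $(0,2)$ it now says that $\partial_B\beta=0$. By the exactness of the Koszul complex of the polynomial ring $k[B]$, we may subtract a boundary and assume $\beta=0$.

In bidegree $(1,1)$ it then says that $\partial_B\alpha=0$. Thus $B\wedge\alpha(A)=0$ whenever $AB=0=BA$. For $A$ of rank one these $B$ form a space of dimension four, whereas $\alpha(A)$ has exterior degree at most three. So $\alpha(A)=0$ for all such $A$, and $\alpha=0$.

In bidegree $(2,0)$ it finally says that $V^*\wedge\sigma=0$, so $\sigma=0$.
\end{proof}

Combining these lemmas with Proposition~\ref{pr:criteria}(2) and Theorem~\ref{th:loop} completes the proof of Theorem~\ref{th:main}(1).

\begin{theorem}
\label{th:three}
Set $t=su$. For $\fsl_3:\Sym^2k^3$ one has
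\[
\frac u{\po{s,u}}=\frac{1+u}{1-t^2}\prod_{i\ge1}
\frac{(1-t^{4i-2})^9(1-t^{4i})^8}{(1+t^{4i-3})^{12}(1+t^{4i-1})^6}
-\frac{1-5t+7t^2-t^3}{(1+t)^7}\,,
\]
and for $\fsl_3\times\fsl_3:k^3\otimes k^3$ one has
\[
\frac u{\po{s,u}}=\frac{1+u}{1-t^2}\prod_{i\ge1}\frac{(1-t^{2i})^{17}}{(1+t^{2i-1})^{18}}
-\frac{1-8t+20t^2-10t^3+t^4}{(1+t)^{10}}\,.
\]
In both cases $\po u$ is transcendental. \qed
\end{theorem}

\begin{remark}
Near a point where $A$ has an invertible leading block, block elimination identifies $\mu^{-1}(0)$ with the product of a smooth variety and the zero fibre for smaller matrices of the same kind. In size three, passing from $[\fg,\fg]$ to $\fg$ amounts to factoring out the nonzerodivisor $\tr(AB)$, which divides $\po u$ by $1-u^2$; see \cite[\S3.3]{Av}. So for every representation of type (I) or (II), special or not, the zero fibre has a closed point whose local ring has a transcendental Poincar\'e series.
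\end{remark}

\section{The standard representations}
\label{se:standard}

We use the following facts from \cite[Sections 5 and 6]{CHI}. For $\fsl_n:k^n$ with $n\ge2$, and for $\fsp_n:k^{2n}$, one has $\reg_SR=2$. The Hilbert series of $R$ is, respectively,
\[
\frac2{(1-t)^n}-1+t^2\qquad\text{and}\qquad\frac2{(1-t)^{2n}}-1+(2n^2-n)t^2\,.
\]
In the symplectic case the $2n^2+n$ quadrics have no linear syzygies. By Proposition~\ref{pr:criteria}(1), formulas \eqref{eq:lofwall} and \eqref{eq:euler} hold, so it remains to find $\hilb Ut$.

\subsection{The symplectic case}
\label{ss:sp}
A linear form on $L_3$ defines an element of $(L_1\otimes L_2)^*=S_1\otimes I_2$, and this is a syzygy because $[x,[x,x]]=0$. So $L_3=0$, and
\[
\hilb Ut=(1+t)^{4n}(1-t^2)^{-(2n^2+n)}\,.
\]
This also covers $\fsl_2=\fsp_1$.

\subsection{The special linear case}
Let $n\ge3$. The ideal $(\mu)$ is generated by the $p_iq_j$ and $p_iq_i-p_jq_j$ with $i\ne j$. Let $\Lambda_e$ and $\Lambda_f$ be the exterior algebras on the dual bases $e_1,\dots,e_n$ and $f_1,\dots,f_n$, and let $F$ be their free product. Then
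\[
U=F/(w+w')\,,\qquad\text{where }w:=\sum e_if_i\ \text{ and }\ w':=\sum f_ie_i\,.
\]

\begin{proposition}
\label{pr:sl}
One has $\hilb Ut=D(t)^{-1}$, where
\[
D(t):=\frac{2-2t^{n+2}}{(1+t)^n}-1+t^2\,.
\]
\end{proposition}

\begin{proof}
We prove the coefficientwise inequalities
\[
D(t)\hilb Ut\succeq1\qquad\text{and}\qquad\hilb Ut\preceq D(t)^{-1}\,.
\]
The second shows that $D(t)^{-1}\succeq0$. Multiplying the first by $D(t)^{-1}$ then gives equality.

\emph{The first inequality.}
The numbers $h_i$ in \eqref{eq:euler} are the ranks of the homology of
\[
U\otimes R_3^*\lra U\otimes R_2^*\lra U\otimes R_1^*\,.
\]
Here $R_2^*=\Sym^2\Lambda_e^1\oplus k(w+w')\oplus\Sym^2\Lambda_f^1$. The boundaries lie in the two outer summands, since $R_3^*=\Sym^3\Lambda_e^1\oplus\Sym^3\Lambda_f^1$.

Suppose $v\in U$ satisfies $vw=0$, or equivalently $vw'=0$. The differential of $v\otimes(w+w')$ is $\sum ve_i\otimes f_i+\sum vf_i\otimes e_i$, and each of these two sums maps to zero in $U$. Since $U$ is free over $\Lambda_f$ and over $\Lambda_e$, they are images of elements of $U\otimes\Sym^2\Lambda_f^1$ and $U\otimes\Sym^2\Lambda_e^1$. Thus $v$ is the middle component of a cycle.

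This applies to every $v$ in $Ue_1\cdots e_n+Uf_1\cdots f_n$. The sum is direct: an element of the intersection is killed on the right by $L_1$, hence by $L_2$, and nonzero elements of $L_2$ are nonzerodivisors. Each summand has Hilbert series $t^n(1+t)^{-n}\hilb Ut$. So \eqref{eq:euler} gives
\[
\hilb R{-t}\hilb Ut\succeq1+2t^{n+2}(1+t)^{-n}\hilb Ut\,,
\]
which is the first inequality.

\emph{The second inequality.}
Let $K^{a,b}$ be the kernel and $W^{a+1,b+1}$ the cokernel of
\[
\Lambda_e^a\otimes\Lambda_f^b\lra\Lambda_e^{a+1}\otimes\Lambda_f^{b+1}\,,\qquad
\alpha\otimes\beta\longmapsto\sum_i\alpha e_i\otimes f_i\beta\,.
\]
By \cite[Proposition A.2]{CHI} this map is injective for $a+b\le n-1$ and surjective for $a+b\ge n-1$. Put $W:=\bigoplus_{a,b\ge1}W^{a,b}$. For $a,b\le n-1$ with $a+b\ge n$, define
\[
r\colon K^{a,b}\lra W^{a,1}\otimes W^{1,b}\qquad\text{by restricting}\qquad
\alpha\otimes\beta\longmapsto\sum_i\alpha f_i\otimes e_i\beta\,.
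\]
Let $N\subseteq W\otimes W$ be the sum of the images of these maps, and set $G:=T(W)/(N)$, with the grading in which $W^{a,b}$ has degree $a+b$.

Grade $F$ by words in the two letters $e>f$, ordered by length and then lexicographically. The leading form of $w+w'$ is $w$. If $\sum\alpha\otimes\beta$ lies in $K^{a,b}$, then $\sum\alpha(w+w')\beta=\sum\alpha w'\beta$, so this too is a leading form of an element of the ideal $(w+w')$. As a vector space, $F=\Lambda_f\otimes T(\Lambda_e^{\ge1}\otimes\Lambda_f^{\ge1})\otimes\Lambda_e$. Factoring out the leading forms just listed gives
\begin{equation}
\label{eq:upper}
\hilb Ut\preceq(1+t)^{2n}\hilb Gt\,.
\end{equation}

\begin{Claim}
The maps $r$ are injective, and $(N\otimes W)\cap(W\otimes N)$ has rank one and lies in degree $2n+2$.
\end{Claim}

By Pieri's rule the $\fsl_n$-module $\Lambda_e^a\otimes\Lambda_f^b$ has $n+1-\max(a,b)$ irreducible summands when $a+b\ge n$. Hence $K^{a,b}$ is irreducible, and it suffices to see that $r\ne0$. The space $K^{a,b}$ contains a monomial $e_I\otimes f_J$ with $I\cup J=\{1,\dots,n\}$. Its image is $\sum_ie_If_i\otimes e_if_J$, and the left factors have distinct weights. All the factors are nonzero in $W$. For instance, the only possible relation having the weight of $e_If_i$ is $e_{I\smallsetminus i}w$, with $i\in I$, and it has $n-a+1\ge2$ terms. So $r\ne0$.

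Two relations can overlap only in a factor $W^{1,1}$. Thus the intersection lies in
\[
W^{n-1,1}\otimes W^{1,1}\otimes W^{1,n-1}\cong M\otimes\fsl_n\otimes M^*
\cong\Hom(\fsl_n,\operatorname{End}M)\,,
\]
where $M:=\Sym^2\Lambda_f^1$. One has $K^{n-1,1}\cong M$ and $K^{1,n-1}\cong M^*$. Since $M$ occurs once in $M\otimes\fsl_n$, the two maps $r$ are, up to scalars, given by the action of $\fsl_n$. The intersection therefore consists of the maps that have both the form $\xi\mapsto\xi\theta$ and the form $\xi\mapsto\theta'\xi$, with $\theta,\theta'\in\operatorname{End}M$. Such a $\theta$ preserves the kernel of each $\xi$. For nonzero $v\in\Lambda_f^1$, the line $kv^2$ is the common kernel of the $\xi$ that kill $v$. So $v^2$ is an eigenvector of $\theta$. The eigenvalue is a regular function on $\BP^{n-1}$, hence constant, and $\theta$ is scalar. This proves the claim.

Next decompose $W^{\otimes l}$ into tensor products of the spaces $W^{a,b}$. In any one of these, relations occur in at most two consecutive positions, because $K^{1,1}=0$ for $n\ge3$. Two subspaces always have a common adapted basis. Tensoring such bases shows that the subspaces $W^{\otimes i}\otimes N\otimes W^{\otimes(l-i-2)}$ generate a distributive lattice. By Backelin's criterion \cite[Chapter 2, Theorem 4.1]{PP}, the quadratic algebra $G$ is Koszul. Its Koszul complex has length three, and it gives
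\[
\hilb Gt^{-1}=1-\hilb Wt+\hilb Nt-t^{2n+2}\,.
\]

Put $\lambda:=(1+t)^n$. The nonzero spaces $K^{a,b}$ not used in $N$ are those with $a=n$ or $b=n$, and together they have Hilbert series $2t^n\lambda-t^{2n}$. Therefore
\[
\hilb Wt-\hilb Nt=(\lambda-1)^2-t^2\lambda^2+t^2(2t^n\lambda-t^{2n})\,.
\]
It follows that $\hilb Gt^{-1}=\lambda^2D(t)$. Now \eqref{eq:upper} is the second inequality.
\end{proof}

Substituting \ref{ss:sp} and Proposition~\ref{pr:sl} in \eqref{eq:lofwall} yields Theorem~\ref{th:main}(3), in the following form.

\begin{theorem}
\label{th:standard}
Set $t=su$. For $\fsl_n:k^n$ with $n\ge2$ one has
\[
\po{s,u}=\frac{(1+t)^n}{2-(1-t^2)(1+t)^n-2t^{n+2}-2s^{n+2}u^{n+1}}\,,
\]
and for $\fsp_n:k^{2n}$ with $n\ge1$ one has
\[
\pushQED{\qed}
\frac u{\po{s,u}}=(1+u)\frac{(1-t^2)^{2n^2+n}}{(1+t)^{4n}}
-\frac2{(1+t)^{2n}}+1-(2n^2-n)t^2\,.\qedhere
\popQED
\]
\end{theorem}

For $\fsl_2$ and $\fsl_3$ these are the two formulas recorded at the end of \cite{CHI}. In particular, the one proposed by Roos is correct.

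\appendix

\section{Linear maps and matrices of square zero}
\label{se:linear}

This appendix contains the two lemmas used in the proof of Theorem~\ref{th:loop}.

\begin{lemma}
\label{le:scalar}
Let $M$ be the space of all matrices of some nonzero size, or of all symmetric matrices of some nonzero size, or of all alternating matrices of some size at least three. If $PA=AQ$ for all $A\in M$, then $P$ and $Q$ are multiplication by the same scalar.
\end{lemma}

\begin{proof}
The map $P$ preserves the image of each $A\in M$. Every line is an intersection of such images, so $P$ is a scalar $\lambda$. Then $A(Q-\lambda)=0$ for all $A\in M$, and so $Q=\lambda$.
\end{proof}

\subsection{Matrices of minimal rank}
We return to the notation of Section~\ref{se:moment}. The least rank $\rho$ of a nonzero matrix in $V$ is one in cases (I) and (II), and two in case (III). Note that $2\rho<m$. The matrices of rank $\rho$ span $V$. They form a variety $Z\subset\BP(V)$, which is $\BP^{m-1}\times\BP^{n-1}$, or $\BP^{n-1}$, or the Grassmannian of planes in $k^n$.

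Let $\cI$ and $\cC\cong\cI(1)$ be the bundles on $Z$ with fibres $\Img A$ and $k^n/\Ker A$. By Bott's theorem \cite[Chapter 4]{We}, the sections of $\cO(1)$ are the linear forms on $V$, and
\begin{equation}
\label{eq:bott}
\HH^0(\cI^*)=(k^m)^*,\quad\HH^0(\cC)=k^n,\quad\HH^0(\cEnd\,\cI)=k,\quad\HH^1(\cEnd\,\cI)=0\,.
\end{equation}
For $A$ of rank $\rho$, set
\[
V_A:=\{B\in V^*\mid AB=0=BA\}\subseteq\Hom(\Coker A,\Ker A)\,.
\]
Putting $A$ in normal form shows that $V_A$ is a space as in Lemma~\ref{le:scalar}. It is spanned by matrices of rank $\rho$. Their images span $\Ker A$, and their kernels intersect in $\Img A$. All this remains true with $V$ and $V^*$ exchanged.

\begin{lemma}
\label{le:key}
Let $\phi$ be a linear map from $\fk_1$ to the even part or to the odd part of $\fk$. Suppose that $[\phi(x),x]$ is a scalar matrix whenever $x^2=0$. Then there are $c\in\fk$ and $\gamma\in k$ such that $\phi(x)-[c,x]-\gamma x$ is a scalar matrix for all $x\in\fk_1$.
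\end{lemma}

\begin{proof}
Maps with scalar values, and the maps $x\mapsto[c,x]$, satisfy the hypothesis. So we are free to subtract them from $\phi$.

\emph{Even values.}
In this case $[\phi(x),x]$ is odd, so it is zero when $x^2=0$. Write $\phi\langle A,0\rangle=(P(A),Q(A))$. Taking $x=\langle A,0\rangle$ gives
\[
P(A)A=AQ(A)\qquad\text{for all $A\in V$.}
\]
So $P(A)$ acts on $\Coker A$ and $Q(A)$ acts on $\Ker A$. Let $A$ have rank $\rho$ and let $B\in V_A$. Taking $x=\langle A,\tau B\rangle$ and extracting the coefficient of $\tau$ in the lower left block gives $Q(A)B=BP(A)$. By Lemma~\ref{le:scalar}, the actions on $\Coker A$ and $\Ker A$ are by the same scalar $\lambda(A)$. This is a section of $\cO(1)$ on $Z$, hence a linear form on $V$. After subtracting it we may assume $\lambda=0$.

Now $P$ is a section of $\cHom(k^m,\cI)(1)=(k^m)^*\otimes\cC$, and $Q$ is a section of $\cHom(\cC,k^n)(1)=\cI^*\otimes k^n$. By \eqref{eq:bott} there are $n\times m$ matrices $W$ and $W_1$ with $P(A)=AW$ and $Q(A)=W_1A$. Hence $A(W-W_1)A=0$ for all $A\in V$. This forces $W=W_1$, as one sees using the matrices of rank $\rho$ in cases (I) and (III), and $A=1$ in case (II).

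Thus, up to scalar matrices, $\phi\langle A,0\rangle=(AW,WA)$. In the same way $\phi\langle0,B\rangle=(W'B,BW')$ for some $W'$. So $c=\langle W',W\rangle$ and $\gamma=0$ have the required property.

\emph{Odd values.}
Write $\phi\langle A,B\rangle=\langle\alpha(A)+\psi'(B),\,\beta(B)+\psi(A)\rangle$. Taking $x=\langle A,0\rangle$ shows that $A\psi(A)$ and $\psi(A)A$ are both multiplication by a quadratic form $\lambda(A)$. This form vanishes on the matrices that are not invertible. These either fill $V$ or form an irreducible hypersurface of degree at least three, so $\lambda=0$.

If the general matrix in $V$ has full rank, it follows that $\psi=0$. Otherwise we are in case (III) with $n$ odd. There the kernel of the generic matrix is generated by its vector of submaximal Pfaffians, which has degree at least two, so again $\psi=0$. Likewise $\psi'=0$.

Next let $A$ and $B$ have rank $\rho$, with $AB=0=BA$. The scalar matrix $\alpha(A)B+A\beta(B)$ has rank at most $2\rho<m$, so the scalar is zero. Hence
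\begin{equation}
\label{eq:tangent}
\alpha(A)B+A\beta(B)=0\qquad\text{and}\qquad B\alpha(A)+\beta(B)A=0\,.
\end{equation}
In particular $\alpha(A)$ maps $\Ker A$ into $\Img A$. Let $\mathcal T$ be the bundle on $Z$ of linear maps with this property. There is an exact sequence
\[
0\lra\cHom(\cC,\cI)\lra\cHom(\cC,k^m)\oplus\cHom(k^n,\cI)\lra\mathcal T\lra0\,.
\]
Twisting by $\cO(1)$ turns the first term into $\cEnd\,\cI$. By \eqref{eq:bott} the section $\alpha$ of $\mathcal T(1)$ lifts, and so $\alpha(A)=PA-AQ$ for constant matrices $P$ and $Q$. Subtracting $[(P,Q),x]$ from $\phi(x)$, we may assume $\alpha=0$.

Then \eqref{eq:tangent} says that, for $B$ of rank $\rho$, the map $\beta(B)$ kills $\Ker B$ and has image in $\Img B$. So $\beta$ is a section of the analogue of $\cEnd\,\cI$ for $V^*$. By \eqref{eq:bott} there is a $\gamma\in k$ with $\beta(B)=2\gamma B$. Finally, $\langle0,2\gamma B\rangle=\gamma x+[(0,\gamma),x]$ for $x=\langle A,B\rangle$.
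\end{proof}

\section{Some numbers and a question}
\label{se:numerology}

By the proof of Proposition~\ref{pr:lofwall}, the first nonconstant term of $\hilb R{-t}\hilb Ut$ gives the first nonlinear Betti number of $k$. Here are the three smallest examples from Theorem~\ref{th:main}(1).
\[
\begin{array}{c|c|c}
\fg:V&\text{ranks of }L_1,L_2,\dots&\text{first nonlinear Betti number}\\\hline
\fsl_3:\Sym^2k^3&12,8,6,8,12,9,6,8,\dots&\beta_{6,7}=32\\
\fsl_3\times\fsl_3:k^3\otimes k^3&18,16,18,17,18,17,\dots&\beta_{4,5}=74\\
\fgl_3\times\fgl_2:k^3\otimes k^2&12,12,12,12,\dots&\beta_{4,5}=24
\end{array}
\]
The first row agrees with the value reported in \cite[Example 4.13]{Sa}.

For larger matrices we have proved transcendence of the graded series only, and this does not formally imply transcendence at $s=1$. \emph{Is $\po u$ transcendental for every representation in Theorem~\ref{th:main}(2)?}

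\begin{thebibliography}{99}

\bibitem{An}
D.~J.~Anick, \emph{A counterexample to a conjecture of Serre}, Ann. of Math. \textbf{115} (1982), 1--33.

\bibitem{Av}
L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{CHI}
A.~Conca, H.-C.~Herbig, and S.~B.~Iyengar, \emph{Koszul properties of the moment map of some classical representations}, arXiv:1705.02688.

\bibitem{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{Hu}
C.~Huneke, \emph{Determinantal ideals of linear type}, Arch. Math. \textbf{47} (1986), 324--329.

\bibitem{KP}
M.~Kapranov and S.~Pimenov, \emph{Derived varieties of complexes and Kostant's theorem for $\mathfrak{gl}(m|n)$}, arXiv:1504.00339.

\bibitem{Ko}
B.~V.~Kotzev, \emph{Determinantal ideals of linear type of a generic symmetric matrix}, J. Algebra \textbf{139} (1991), 484--504.

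\bibitem{La}
A.~Larsson, \emph{A periodisation of semisimple Lie algebras}, Homology Homotopy Appl. \textbf{4} (2002).

\bibitem{Lo}
C.~L\"ofwall, \emph{On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 291--338.

\bibitem{LR}
C.~L\"ofwall and J.-E.~Roos, \emph{A nonnilpotent $1$-$2$-presented graded Hopf algebra whose Hilbert series converges in the unit circle}, Adv. Math. \textbf{130} (1997), 161--200.

\bibitem{PP}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Po}
V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem{Ro}
J.-E.~Roos, \emph{A computer-aided study of the graded Lie algebra of a local commutative noetherian ring}, J. Pure Appl. Algebra \textbf{91} (1994), 255--315.

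\bibitem{RS}
J.-E.~Roos and B.~Sturmfels, \emph{A toric ring with irrational Poincar\'e--Betti series}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{326} (1998), 141--146.

\bibitem{SVW}
S.~V~Sam, K.~VandeBogert, and J.~Weyman, \emph{Hook algebras and determinantal varieties}, arXiv:2610.12675.

\bibitem{Sa}
A.~Sammartano, \emph{Blowup algebras of rational normal scrolls}, arXiv:1610.03931.

\bibitem{St}
E.~Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra \textbf{75} (1982), 523--537.

\bibitem{We}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. \textbf{149}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
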